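# Positive minors and the generic Morse–Smale property of cyclic negative feedback systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the four main theorems of Cheng and Zhou on bidirectional cyclic negative feedback systems: automatic transversality, generic hyperbolicity, and the generic Kupka–Smale and Morse–Smale properties. The hypotheses are unchanged. The proof uses only textbook tools and one elementary fact: the solution matrices of the linearized equations have positive minors of every even order.

## 1. Introduction

### Setting and statement

Let $n\ge3$, let $\Omega\subset\mathbb R^n$ be nonempty, open and convex, and read coordinate indices modulo $n$. Put $\delta_j=1$ for $1\le j<n$ and $\delta_n=-1$. Let $\mathcal M^-$ be the set of $n\times n$ matrices $A$ such that:

- $A_{jk}=0$ unless $k\in\{j-1,j,j+1\}$;
- the numbers $b_j=\delta_jA_{j,j+1}$ and $c_j=\delta_jA_{j+1,j}$ are nonnegative;
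- all the $b_j$ are positive, or all the $c_j$ are positive.

Let $\mathcal L^-$ consist of the $f\in C^1(\Omega,\mathbb R^n)$ with $Df(x)\in\mathcal M^-$ for all $x$. Let $\mathcal L_d^-$ consist of those $f\in\mathcal L^-$ for which there is a closed ball $\overline{B(x_0,R)}\subset\Omega$ such that $\langle f(x),x-x_0\rangle<0$ whenever $x\in\Omega$ and $|x-x_0|\ge R$. Both classes carry the compact-open $C^1$ topology. We write $\phi_t$ for the local flow.

A *critical element* $\gamma$ is an equilibrium or a nonconstant periodic orbit. Periods need not be minimal, and every $T>0$ counts as a period of an equilibrium. The *multipliers* of $\gamma$ are the eigenvalues of $D\phi_T(x)$, counted with algebraic multiplicity, where $x\in\gamma$ and $T$ is a period. An equilibrium is *hyperbolic* if no multiplier has modulus one. A periodic orbit is hyperbolic if exactly one does. For hyperbolic $\gamma$ put
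$$i(\gamma)=\#\{\text{multipliers with }|\lambda|>1\},\qquad d(\gamma)=\#\{\text{multipliers with }|\lambda|\ge1\}.$$
Thus $i$ is the Morse index, $d=i$ for equilibria, and $d=i+1$ for periodic orbits.

A *connection* between hyperbolic critical elements $\gamma^-$ and $\gamma^+$, possibly equal, is a solution in $W^u(\gamma^-)\cap W^s(\gamma^+)$ that is neither constant nor periodic. It is *exceptional* if $\gamma^\pm$ are equilibria of the same index. Let $\mathcal G$ be the set of $f\in\mathcal L^-$ that have only hyperbolic critical elements and no exceptional connection.

**Theorem.**

**(A)** *Let $f\in\mathcal L^-$ and let $\gamma^\pm$ be hyperbolic critical elements. Then $W^u(\gamma^-)\pitchfork W^s(\gamma^+)$, except possibly when $\gamma^\pm$ are equilibria of the same odd index. The integer $i+d$ strictly decreases along every non-exceptional connection. In particular, every $f\in\mathcal G$ is Kupka–Smale and has no homoclinic orbit.*

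**(B)** *$\mathcal G$ is a dense $G_\delta$ subset of $\mathcal L^-$, and $\mathcal G\cap\mathcal L^-_d$ is a dense $G_\delta$ subset of $\mathcal L^-_d$.*

**(C)** *Every $f\in\mathcal G\cap\mathcal L_d^-$ has finitely many critical elements, and their union is the nonwandering set. Hence $f$ is Morse–Smale.*

This contains Theorems 1.1–1.4 of [CZ] in full. The separate result on unstructured perturbations in [CZ, §4] plays no part in those theorems and is not treated here.

### Previous results

The theorem is due to Cheng and Zhou [CZ]. Theirs is the only proof I know, although I could not search the literature. For unidirectional systems, Mallet-Paret and Smith [MS] proved a Poincaré–Bendixson theorem, and Wang and Zhou [WZ] proved transversality results. Fusco and Oliva [FO] proved transversality for positive cyclic feedback. Joly and Raugel [JR] proved the generic Morse–Smale property for parabolic equations on the circle.

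The proof in [CZ] relies on:

- the Gao–Zhou discrete Lyapunov function;
- a Perron–Frobenius theorem for cones of higher rank;
- exponential dichotomies, Fredholm theory, and the Sard–Smale theorem on $\ell^\infty$;
- the Birkhoff–Smale homoclinic theorem;
- the Poincaré–Bendixson theorem of [WM] and Tereščák's bi-Lipschitz planar embedding theorem.

### What is new

The contribution is the proof, which uses none of these results and no lemma of [CZ]. There are four simplifications.

1. The discrete Lyapunov function is defined through subspaces with positive minors. Its properties then follow from linear algebra.
2. One index inequality (Lemma 7) gives transversality, the decrease of $i+d$, and the injectivity needed to break exceptional connections.
3. Genericity is reduced to $n$ equations in $n$ unknowns. The $C^1$ Sard lemma then suffices, no smoothing is needed, and both classes are handled together.
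4. An extremal argument proves (C) without a prior classification of limit sets. The only planar input concerns recurrent orbits.

Several ideas are borrowed. Compound matrices and their relation to sign changes come from Gantmacher–Krein [GK] and Schwarz [S]; see [WM] for cyclic sign patterns. Planar projection comes from [MS]. Comparing an orbit with its time shifts appears in [FO, WZ, CZ]. The quantity $i+d$, the linear margin in §5, and bump functions of two adjacent coordinates appear in [CZ]. Lemma 9 is a case of the usual parametric transversality theorem, and Step 2 of §6 is the Butler–McGehee argument.

### Textbook facts

We use the Cauchy–Binet formula, the Jordan curve theorem, Baire's theorem, the implicit function theorem, $C^1$ dependence of solutions on parameters, and the following facts.

- **Perron.** A matrix with positive entries has a simple positive eigenvalue that exceeds all the others in modulus and has a positive eigenvector.
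- **Sard.** The critical values of a $C^1$ map between $n$-manifolds form a null set.
- **Blaschke.** The nonempty compact subsets of a compact metric space form a compact space in the Hausdorff metric.

We also use the local theory of a hyperbolic critical element $\gamma$, with period $T$, of a $C^1$ field [H, Ch. IX; PM, Chs. 2–3].

**(H1)** For each solution $u$ in $W^s(\gamma)$ there is a solution $p$ in $\gamma$ with $u(t)-p(t)\to0$ exponentially as $t\to\infty$. As $m\to\infty$, the space $T_{u(mT)}W^s(\gamma)$ converges to the spectral subspace of $D\phi_T(p(0))$ for $|\lambda|\le1$. The same holds for $W^u(\gamma)$ in backward time, with $|\lambda|\ge1$.

**(H2)** There is a neighborhood of $\gamma$ such that every backward half-orbit contained in it lies in $W^u(\gamma)$, and every full orbit contained in it lies in $\gamma$.

## 2. Linear theory

Let $f\in\mathcal L^-$. The difference $z=v-u$ of two solutions satisfies
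$$\dot z=A(t)z,\qquad A(\cdot)\text{ continuous with values in }\mathcal M^-, \tag{1}$$
where $A=\int_0^1Df(u+\theta z)\,d\theta$. Indeed, averaging preserves the weak signs, and a signed entry that is positive at $\theta=0$ has positive average. Variational equations also have the form (1). Let $S(t,s)$ denote the solution matrix of (1).

**Lemma 1.** *For $t>s$, all minors of even order of $S(t,s)$ are positive.*

*Proof.* The determinant is positive, so let $0<k<n$ be even. The minors of order $k$ are the entries of $\Lambda^kS(t,s)$ in the basis $\mathbf e_{j_1}\wedge\dots\wedge\mathbf e_{j_k}$, $j_1<\dots<j_k$. This is the solution matrix of $\dot w=A^{[k]}w$, where $A^{[k]}$ applies $A$ to each factor in turn and sums the results.

An off-diagonal entry of $A^{[k]}$ arises by moving one index to an unoccupied cyclic neighbor. A move between $n$ and $1$ requires a reordering of sign $(-1)^{k-1}=-1$. Other moves require none. So every off-diagonal entry is $0$, some $b_j$, or some $c_j$, and is nonnegative.

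Moves $j\to j+1$ alone lead from any $k$-set to any other: pack the indices into $\{n-k+1,\dots,n\}$, rotate this block to $\{1,\dots,k\}$, and spread it out to the target. The reverse moves therefore also connect all $k$-sets. Hence $A^{[k]}$ is irreducible.

Choose $\kappa$ so that $C=A^{[k]}+\kappa I$ is entrywise nonnegative on $[s,t]$. On some interval $[s,s+\eta]$ we have $C\ge\frac12C(s)$. The Picard series gives, entrywise,
$$e^{\kappa(t-s)}\Lambda^kS(t,s)\ge \exp\bigl(\tfrac\eta2C(s)\bigr)>0.\qquad\square$$

Call a $k$-dimensional subspace *nonnegative* if the nonzero $k\times k$ minors of an $n\times k$ basis matrix all have the same sign. Call it *positive* if in addition none of these minors vanishes. These notions do not depend on the basis, and $\{0\}$ counts as positive. In the Grassmannian, nonnegativity is a closed condition and positivity is an open one. The Cauchy–Binet formula gives two facts.

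**(P1)** For $t>s$, $S(t,s)$ maps nonnegative subspaces of even dimension to positive subspaces.

**(P2)** If $V$ is nonnegative, $W$ is positive, and $\dim V=\dim W$, then $V\oplus W^\perp=\mathbb R^n$. Indeed, their basis matrices satisfy $\det(W^{\mathsf T}V)\ne0$.

For $x\ne0$, let $N_*(x)$ be the least even dimension of a nonnegative subspace containing $x$. Define $N^*(x)$ in the same way with positive subspaces. If there is no such subspace, which can happen only for odd $n$, the value is $n+1$. Both functions take even values and are invariant under nonzero scaling, and $2\le N_*\le N^*$.

Call $x$ *regular* if $N_*(x)=N^*(x)$. Put $P_jx=(x_j,x_{j+1})$.

**Lemma 2.**

*(a) $N_*$ is lower semicontinuous and $N^*$ is upper semicontinuous. Hence their common value is locally constant on regular vectors.*

*(b) A nonzero solution of (1) satisfies $N^*(z(t))\le N_*(z(s))$ for $t>s$.*

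*(c) If $x$ is regular, then $P_jx\ne0$ for every $j$.*

*Proof.* Part (a) holds because the nonnegative subspaces form a compact set and the positive ones form an open set. Part (b) follows from (P1).

For (c), suppose $P_jx=0$, and put $k=N^*(x)$. We show that $N_*(x)\le k-2$. If $k=n+1$, use the nonnegative hyperplane $\{x_j=0\}$.

Otherwise $x$ lies in a positive subspace $V$ of dimension $k$. Positivity implies $P_jV=\mathbb R^2$. Choose a basis $v_1,\dots,v_k$ such that $P_jv_1,P_jv_2$ is the standard basis of $\mathbb R^2$ and $v_3,\dots,v_k$ span $V'=V\cap\ker P_j$.

The minor of $V'$ on a row set $I$ vanishes if $I$ meets $\{j,j+1\}$. Otherwise, by Laplace expansion, it equals the minor of $V$ on $I\cup\{j,j+1\}$ up to sign. This sign does not depend on $I$, because the two added rows are always adjacent or, if $j=n$, always first and last. Thus $V'$ is nonnegative. It contains $x$ and has dimension $k-2$. $\square$

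**Lemma 3.** *Let $M=S(t,s)$ with $t>s$, and order its eigenvalues so that $|\lambda_1|\ge\dots\ge|\lambda_n|$. For even $k$ with $0\le k\le n$, there is a real spectral splitting $\mathbb R^n=E_k\oplus F_k$ in which $E_k$ belongs to $\lambda_1,\dots,\lambda_k$. Moreover:*

*(a) $E_k$ and $F_k^\perp$ are positive.*

*(b) $N^*\le k$ on $E_k\setminus\{0\}$, and $N_*>k$ on $F_k\setminus\{0\}$.*

*(c) If $1$ is an algebraically simple eigenvalue, no other eigenvalue has modulus one.*

*Proof.* The case $k=0$ is trivial. For even $k>0$, the matrix $\Lambda^kM$ has positive entries, and its eigenvalues are the products $\lambda_{j_1}\cdots\lambda_{j_k}$ with $j_1<\dots<j_k$. Perron's theorem gives
$$\lambda_1\cdots\lambda_k>0,\qquad |\lambda_k|>|\lambda_{k+1}|\quad(\text{if }k<n). \tag{2}$$
So the splitting exists. The line $\Lambda^kE_k$ is the Perron eigenline, so $E_k$ is positive. The same argument for $M^{\mathsf T}$ shows that $F_k^\perp$ is positive.

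Part (b) follows from (a) and (P2), since $F_k\subset F_{k'}$ for even $k'\le k$.

By (2), two eigenvalues of equal modulus must form a pair $\lambda_{k-1},\lambda_k$ with $k$ even, and their product is positive. If one of them is $1$, so is the other. This proves (c). $\square$

We also need a general growth estimate.

**Lemma 4.** *Let $z_{m+1}=M_mz_m$ be nonzero vectors, where $M_m\to M$. Let $\mathbb R^n=E\oplus F$ be an $M$-invariant splitting, and let all eigenvalues of $M|_E$ have modulus at least $\mu>0$. If the vectors $z_m/|z_m|$ lie in a compact set disjoint from $F$, then $\limsup|z_m|^{1/m}\ge\mu$.*

*Proof.* Fix $0<r<\mu$. On the compact set, the norm of the $E$-component is bounded away from zero. Hence there is an integer $q\ge1$ with $|M^qx|\ge2r^q$ throughout that set. Since $M_{m+q-1}\cdots M_m\to M^q$, we get $|z_{m+q}|\ge r^q|z_m|$ for all large $m$. Iterate, and let $r\uparrow\mu$. $\square$

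## 3. Recurrent orbits

Let $f\in\mathcal L^-$. Call a solution $u:\mathbb R\to\Omega$ *recurrent* if its orbit has compact closure $K\subset\Omega$ and $u(t_m)\to u(0)$ for some sequence $t_m\to\infty$. Then $u(t+t_m)\to u(t)$ for every $t$.

**Lemma 5.** *Let $u$ be nonconstant and recurrent. The vectors $\dot u(t)$, and the differences $x-y$ of distinct points of $K$, are all regular and have the same value of $N_*$. In particular, every $P_j$ is injective on $K$.*

*Proof.* Let $z$ be $\dot u$ or a nonzero difference $u(\cdot+\tau)-u$. It solves an equation (1). For all $s,t$, Lemma 2 gives
$$N_*(z(t))\le\liminf_m N_*(z(t+t_m))\le N_*(z(s)).$$
So $N_*(z(t))$ is constant, and Lemma 2(b) shows that $z(t)$ is always regular.

Let $T$ be the minimal period of $u$, with $T=\infty$ if $u$ is not periodic. The vectors
$$\frac{u(t+\tau)-u(t)}{\tau},\qquad t\in\mathbb R,\quad 0\le\tau<T,$$
interpreted as $\dot u(t)$ at $\tau=0$, form a connected set of regular vectors. They therefore share one value $k$.

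For distinct $x,y\in K$, put $z(t)=\phi_t(x)-\phi_t(y)$. Each $z(t)$ is a nonzero limit of multiples of the vectors above, so $N_*(z(t))\le k\le N^*(z(t))$. Hence
$$k\le N^*(z(1))\le N_*(z(0))\le N^*(z(0))\le N_*(z(-1))\le k.\qquad\square$$

**Lemma 6.** *Every recurrent solution is constant or periodic.*

*Proof.* Suppose $u$ is neither. By Lemmas 5 and 2(c), $c=P_1u$ is an injective plane curve with $\dot c(0)\ne0$. Since $P_1|_K$ is a homeomorphism onto its image, the velocity $\dot c=P_1f(u)$ is a continuous function of the position $c$. So there is a short closed segment $\Sigma$, centered at $c(0)$, which $c$ meets only transversally and always in the same direction. Call that direction upward.

We apply Bendixson's argument. By recurrence there is a first time $t_1>0$ with $c(t_1)\in\Sigma$. The arc $c([0,t_1])$ and the subsegment $\sigma\subset\Sigma$ joining its endpoints form a Jordan curve. This curve cuts a thin neighborhood of $\sigma$ into two pieces, which lie in different components $D_+$ and $D_-$ of its complement. For small $\epsilon>0$, the component $D_+$ contains $c(t_1+\epsilon)$ and the points just above the interior of $\sigma$. The component $D_-$ contains $c(-\epsilon)$ and the points just below.

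After time $t_1$, the curve $c$ cannot meet $c([0,t_1])$, and it could reach the interior of $\sigma$ only from $D_-$. So it stays in $D_+$. But by recurrence it accumulates at $c(-\epsilon)\in D_-$, a contradiction. $\square$

## 4. Connections: proof of (A)

Let $u$ be a connection from $\gamma^-$ to $\gamma^+$. Write $i^\pm=i(\gamma^\pm)$ and $d^\pm=d(\gamma^\pm)$.

**Lemma 7.** *For $\tau>0$, put $z(t)=u(t+\tau)-u(t)$, $k=N_*(z(0))$ and $l=N^*(z(0))$. Then*
$$i^+\le k-1\le l-1\le d^-.$$
*If $\tau$ is a period of $\gamma^+$, then $i^+$ can be replaced by $d^+$. If $\tau$ is a period of $\gamma^-$, then $d^-$ can be replaced by $i^-$.*

*Proof.* The function $z$ is a nonzero solution of (1). By Lemma 2(b),
$$N_*(z(t))\le k\quad(t\ge0),\qquad N^*(z(t))\ge l\quad(t\le0).$$
At the end under consideration, let $p$ be given by (H1). Choose a period $T$ of that end, taking $T=\tau$ if possible. We use the notation of Lemma 3 for $M=D\phi_T(p(0))$.

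*The end $\gamma^+$.* We may assume $k\le n$, since otherwise $k-1=n$. By Lemmas 2(a) and 3(b), the unit vectors with $N_*\le k$ form a compact set disjoint from $F_k$.

If $T=\tau$, then $z(mT)\to0$ exponentially. Also $A(mT+t)\to Df(p(t))$ uniformly on $[0,T]$, so $S((m+1)T,mT)\to M$. Lemma 4, with $E=E_k$ and $F=F_k$, gives $|\lambda_k|<1$. Thus $d^+\le k-1$.

Otherwise $\gamma^+$ is a periodic orbit and $z(mT)\to p(\tau)-p(0)\ne0$. By Lemma 5 and semicontinuity,
$$N_*(\dot p(0))=N_*(p(\tau)-p(0))\le k.$$
So the eigenvector $\dot p(0)$, whose eigenvalue is $1$, is not in $F_k$. This forces $|\lambda_k|\le1$, that is, $i^+\le k-1$.

*The end $\gamma^-$.* The unit vectors with $N^*\ge l$ form a compact set disjoint from $E_{l-2}$.

If $T=\tau$, apply Lemma 4 to $z(-mT)$ and $M^{-1}$, with $E=F_{l-2}$ and $F=E_{l-2}$. It gives $|\lambda_{l-1}|>1$, so $i^-\ge l-1$.

Otherwise Lemma 5 and semicontinuity give $N^*(\dot p(0))\ge l$, so $\dot p(0)\notin E_{l-2}$. This forces $|\lambda_{l-1}|\ge1$, that is, $d^-\ge l-1$. $\square$

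**Proof of (A).** Apply Lemma 7 once with a period of $\gamma^-$ and once with a period of $\gamma^+$. We obtain *odd* integers $a,a'$ such that
$$i^+\le a\le i^-,\qquad d^+\le a'\le d^-.$$
Hence $i^++d^+\le i^-+d^-$. If equality holds, then $i^\pm=a$ and $d^\pm=a'$. Since $d-i\in\{0,1\}$ and $a'-a$ is even, both ends are then equilibria of the odd index $a$. So exceptional connections have odd index, and all other connections strictly decrease $i+d$.

For a non-exceptional connection,
$$2i^+\le i^++d^+<i^-+d^-\le2d^-.$$
Thus there is an even $k$ with $i^+\le k\le d^-$. At points of $\gamma^-$, the tangent space of $W^u(\gamma^-)$ contains $E_k$. At points of $\gamma^+$, the tangent space of $W^s(\gamma^+)$ contains $F_k$. By (H1), Lemma 3(a) and openness of positivity, there are times $s<t$ and positive $k$-dimensional subspaces $V,W$ with
$$V\subset T_{u(s)}W^u(\gamma^-),\qquad W^\perp\subset T_{u(t)}W^s(\gamma^+).$$
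By (P1), the linearized flow carries $V$ to a positive subspace of $T_{u(t)}W^u(\gamma^-)$. By (P2), this subspace is complementary to $W^\perp$. So the manifolds are transverse at $u(t)$, and hence along all of $u$.

An intersection point that is not on a connection lies on $\gamma^-=\gamma^+$, where transversality follows from hyperbolicity. $\square$

**Corollary 8.** *Every $P_j$ is injective on each periodic orbit and on the orbit of each exceptional connection.*

*Proof.* For periodic orbits, use Lemma 5. For an exceptional connection, $i^+=d^-$, so Lemma 7 forces $k=l$ for every $\tau>0$ and every choice of time origin. Now use Lemma 2(c). $\square$

## 5. Genericity: proof of (B)

### The set $\mathcal G$ is a $G_\delta$

Choose increasing compact sets $K_m\subset\Omega$ whose interiors cover $\Omega$. A field $f\in\mathcal L^-$ lies outside $\mathcal G$ exactly when, for some $m$, it has one of the following.

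- **(a$_m$)** A nonhyperbolic equilibrium in $K_m$.
- **(b$_m$)** A solution $u:\mathbb R\to K_m$ with $|\dot u(0)|\ge1/m$ and a period $T\in[1/m,m]$, such that $D\phi_T(u(0))$ has at least two eigenvalues of modulus one, counted with multiplicity.
- **(c$_m$)** A solution $u:\mathbb R\to K_m$ with $|\dot u(0)|\ge1/m$, and equilibria $e^\pm\in K_m$ of equal index, such that the eigenvalues of $Df(e^\pm)$ satisfy $|\operatorname{Re}\lambda|\ge1/m$ and
$$|u(\pm t)-e^\pm|\le m\exp(-t/m)\qquad(t\ge0).$$

Each condition defines a closed set of fields. Indeed, along a convergent sequence of fields, pass to a subsequence on which the equilibria, initial points and periods converge. The solutions and their linearizations then converge on bounded time intervals, and every listed condition passes to the limit.

Thus $\mathcal G$ is a $G_\delta$ in $\mathcal L^-$, and $\mathcal G\cap\mathcal L_d^-$ is a $G_\delta$ in $\mathcal L^-_d$. It remains to prove density.

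### The perturbations

Fix $f\in\mathcal L^-$. If $f\in\mathcal L_d^-$, translate coordinates so that $x_0=0$. Let $Q\in\mathcal M^-$ have all $b_j=c_j=1$ and all diagonal entries $-3$, so that $\langle Qx,x\rangle\le-|x|^2$.

Let $H$ be the separable Banach space of fields
$$h(x)=\alpha x+v+\sum_{j=1}^n\beta_j(P_jx)\,\mathbf e_j,\qquad \|h\|=|\alpha|+|v|+\sum_j\|\beta_j\|_{C^1}.$$
Here $\alpha\in\mathbb R$, $v\in\mathbb R^n$, and each $\beta_j\in C^1(\mathbb R^2)$ vanishes at infinity together with its gradient. For $\epsilon>0$ put
$$f_h(x)=f(x)+\epsilon Qx+h(x).$$

For $h$ in a small open ball $\mathcal B\subset H$ about $0$, all the $b_j$ and $c_j$ of $Df_h$ are positive, so $f_h\in\mathcal L^-$. If $f\in\mathcal L_d^-$ and $\mathcal B$ is small enough, then also $f_h\in\mathcal L_d^-$, because
$$\langle\epsilon Qx+h(x),x\rangle\le-\epsilon|x|^2+\|h\|(|x|^2+|x|)\le0\qquad(|x|\ge R).$$
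The map $h\mapsto f_h$ is continuous, and $f_h\to f$ as $(\epsilon,h)\to0$. By Baire's theorem in $\mathcal B$, both density statements follow from this claim.

**Claim.** *For fixed $\epsilon>0$, we have $f_h\in\mathcal G$ for all $h\in\mathcal B$ outside a meagre set.*

We need two lemmas.

**Lemma 9.** *Let $\Phi(h,y)\in\mathbb R^n$ be $C^1$ on an open subset of $H\times\mathbb R^n$. For $h$ outside a meagre set, $D_y\Phi$ is invertible at every zero $(h,y)$ at which $D_h\Phi$ is onto.*

*Proof.* Every point at which $D_h\Phi$ is onto has an open neighborhood $O$ on which $D_h\Phi|_{H_0}$ is invertible, for some fixed $n$-dimensional subspace $H_0\subset H$. Inside $O$, choose a closed neighborhood $\mathcal V\times D$ of the point, with $D$ compact. By separability, countably many such products cover all these points.

For one product, let $X$ be the set of $h\in\mathcal V$ for which some $y\in D$ satisfies $\Phi=0$ and $\det D_y\Phi=0$. This set is closed. For each coset $L$ of $H_0$, the zeros of $\Phi$ in $O\cap(L\times\mathbb R^n)$ form a $C^1$ manifold of dimension $n$. The points of $X\cap L$ are critical values of its projection to $L$, so they form a null set in $L$ by Sard's lemma. Hence $X$ is nowhere dense. $\square$

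The map $(h,x)\mapsto f_h(x)$ is $C^1$, so the flow $\phi^h_t(x)$ is $C^1$ in $(h,t,x)$. Let $u$ be a solution of $f_h$, with variational solution matrix $S$. The derivative of $\phi_T^h(x)$ with respect to $h$, at $x=u(0)$, is
$$J\theta=\int_0^TS(T,t)\,\theta(u(t))\,dt,\qquad\theta\in H.$$

**Lemma 10.** *Let $h\in\mathcal B$. If $u$ is nonconstant and periodic with minimal period $T$, then $J$ is onto. If $u$ is an exceptional connection and $T>0$, then $J$ is onto even when restricted to those $\theta$ that vanish on $u(\mathbb R\setminus(0,T))$.*

*Proof.* Given $w\ne0$, we find an allowed $\theta$ with $\langle w,J\theta\rangle\ne0$. The vector $\psi(t)=S(T,t)^{\mathsf T}w$ is nonzero. So some component $\psi_j$ has a fixed strict sign on an open interval $I\subset(0,T)$.

Let $Z=u([0,T]\setminus I)$ in the periodic case. In the other case, let $Z$ be $u(\mathbb R\setminus I)$ together with the limiting equilibria. In both cases $Z$ is compact. By Corollary 8, $P_ju(t)\notin P_jZ$ for all but at most two $t\in I$.

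Take a smooth bump function $\beta\ge0$ on $\mathbb R^2$ that is positive at one such point $P_ju(t)$ and vanishes on $P_jZ$. Then $\theta(x)=\beta(P_jx)\mathbf e_j$ is allowed, and
$$\langle w,J\theta\rangle=\int_I\psi_j(t)\,\beta(P_ju(t))\,dt\ne0.\qquad\square$$

### Proof of the Claim

**Equilibria.** Let $g$ be any $C^1$ field on $\Omega$. Consider the pairs $(\alpha,x)$ for which $Dg(x)+\alpha I$ has an eigenvalue on the imaginary axis. They form a closed subset of $\mathbb R\times\Omega$ with at most $n$ values of $\alpha$ for each $x$. This set is null by Fubini's theorem. Its image under the $C^1$ map
$$(\alpha,x)\mapsto(\alpha,-g(x)-\alpha x)$$
is therefore null as well. So for almost every $(\alpha,v)$, all equilibria of $g(x)+\alpha x+v$ are hyperbolic. Taking $g=f_h$ shows that each closed condition (a$_m$) defines a nowhere dense subset of $\mathcal B$.

**Periodic orbits.** Every nonconstant periodic orbit meets one of the countably many hyperplanes $\Sigma=\{x_j=q\}$ with $q\in\mathbb Q$. For each of them, apply Lemma 9 to
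$$\Phi(h,T,x)=\phi_T^h(x)-x,\qquad T>0,\quad x\in\Sigma\cap\Omega,$$
on its open domain of definition. There are $n$ unknowns $(T,x)$.

Let $h$ avoid the resulting meagre sets, and let $x\in\Sigma$ lie on a periodic orbit of minimal period $T$. By Lemma 10, $D_h\Phi$ is onto there. Hence so is $D_{(T,x)}\Phi$. With $M=D\phi^h_T(x)$, this gives
$$\mathbb Rf_h(x)+\operatorname{Ran}(M-I)=\mathbb R^n.$$
Since $M$ fixes $f_h(x)$, the map $M-I$ induces a surjective, hence invertible, map on $\mathbb R^n/\mathbb Rf_h(x)$. So the multiplier $1$ is algebraically simple. By Lemma 3(c), the orbit is hyperbolic.

**Exceptional connections.** Let $e$ be a hyperbolic equilibrium of $f_{h_0}$, with stable and unstable spectral projections $\Pi^s$ and $\Pi^u$. The local stable manifold theorem with parameters provides an open neighborhood $\mathcal V\times U$ of $(h_0,e)$ and $C^1$ maps $\sigma^s$ on $\mathcal V\times\Pi^sU$ and $\sigma^u$ on $\mathcal V\times\Pi^uU$, such that for $h\in\mathcal V$,
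$$\begin{aligned}x&=\sigma^s(h,\Pi^sx)&&\text{if }\phi_t^h(x)\in U\text{ for all }t\ge0,\\ x&=\sigma^u(h,\Pi^ux)&&\text{if }\phi_t^h(x)\in U\text{ for all }t\le0.\end{aligned}\tag{3}$$
(To obtain $\sigma^s$, apply the implicit function theorem to $\dot w-f_h(w)=0$, $\Pi^sw(0)=\xi$ in $C_b^1([0,\infty),\mathbb R^n)$ at $w\equiv e$, and evaluate the solution at $0$. Hyperbolicity makes the linearization invertible. Reverse time for $\sigma^u$.)

Shrink the neighborhood so that every equilibrium of $f_h$ in $U$, for $h\in\mathcal V$, has the same index as $e$. By separability, countably many such charts cover all pairs consisting of a parameter $h$ and a hyperbolic equilibrium of $f_h$.

Take any two of these charts $\mathcal V^\pm\times U^\pm$ of equal index, possibly the same chart, and any integer $T\ge1$. Using $\sigma^u,\Pi^u$ from the minus chart and $\sigma^s,\Pi^s$ from the plus chart, put
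$$\Phi(h,\xi,\eta)=\phi_T^h(\sigma^u(h,\xi))-\sigma^s(h,\eta).$$
Because the indices agree, there are exactly $n$ unknowns $y=(\xi,\eta)$. Let $h$ avoid the meagre sets that Lemma 9 gives for these countably many maps.

Suppose $f_h$ has an exceptional connection $u$. Choose charts at its ends, a time origin, and an integer $T\ge1$ such that $u((-\infty,1])\subset U^-$ and $u([T-1,\infty))\subset U^+$. By (3),
$$y(r)=\bigl(\Pi^uu(r),\,\Pi^su(T+r)\bigr),\qquad |r|<1,$$
is an injective continuous curve of zeros of $\Phi(h,\cdot)$. So $D_y\Phi$ is not invertible at $y(0)$.

On the other hand, let $\theta\in H$ vanish on $u(\mathbb R\setminus(0,T))$. Both tails of $u$ remain solutions when a small multiple of $\theta$ is added to $h$. By (3), the values of $\sigma^u$ and $\sigma^s$ at $y(0)$ do not change. Therefore $D_h\Phi\,\theta=J\theta$, and $D_h\Phi$ is onto at $(h,y(0))$ by Lemma 10. This contradicts the choice of $h$.

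This proves the Claim, and with it (B). $\square$

## 6. The nonwandering set: proof of (C)

Let $f\in\mathcal G\cap\mathcal L_d^-$. The continuous function $\max(|x-x_0|,R)$ is nonincreasing along orbits, and strictly decreasing where $|x-x_0|>R$. So every point with $|x-x_0|>R$ is wandering. Fix a closed ball $B\subset\Omega$ with center $x_0$ and radius slightly larger than $R$. It is forward invariant, and its interior contains all nonwandering points.

Call a nonempty compact set a *loop set* if it is a Hausdorff limit of orbit segments $u_m([0,T_m])\subset B$ with
$$T_m\to\infty,\qquad |u_m(T_m)-u_m(0)|\to0.$$
By a diagonal argument, the family $\mathcal K$ of loop sets is closed in the Hausdorff metric, and hence compact.

Every nonwandering point lies in a loop set, by the definition of nonwandering and Blaschke's theorem. Every $\omega(x)$ with $x\in B$ is a loop set: take late segments of the orbit that start and end near one fixed point of $\omega(x)$ and are long enough to pass near all its points. In particular, every critical element is a loop set.

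It therefore suffices to show that $\mathcal K$ is finite and consists of critical elements.

**Step 1. Loop sets are invariant, and critical elements are isolated points of $\mathcal K$.**

Given a loop set $K$, extend $u_m|_{[0,T_m)}$ periodically to a right-continuous function $w_m:\mathbb R\to B$. It solves the differential equation except at jumps, whose size tends to zero and whose spacing tends to infinity. Since $f$ is Lipschitz on $B$, Gronwall's inequality gives, along any subsequence,
$$w_m(s_m)\to y\quad\Longrightarrow\quad w_m(s_m+t)\to\phi_t(y)\ \text{ locally uniformly in }t\in\mathbb R. \tag{4}$$
Thus $K$ is a union of full orbits. By (H2), a loop set sufficiently close to a critical element equals that element.

**Step 2. If a loop set $K$ properly contains a critical element $\gamma$, then $K$ meets $W^u(\gamma)\setminus\gamma$.**

Choose an open set $U\supset\gamma$ whose closure lies in the neighborhood of (H2) and does not contain $K$. Choose $s_m$ so that $w_m(s_m)$ converges to a point of $\gamma$. For large $m$, the periodic function $w_m$ takes values outside $U$, so there is a first time $t_m>s_m$ with $w_m(t_m)\notin U$.

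By (4) and the invariance of $\gamma$, we have $t_m-s_m\to\infty$. Let $y\in K\setminus U$ be a limit point of $w_m(t_m)$. By (4) again, the backward orbit of $y$ lies in $\overline U$. So $y\in W^u(\gamma)\setminus\gamma$.

**Step 3. Every loop set is a critical element.**

Suppose not. By Step 1, the loop sets that are not critical elements form a nonempty compact family. Choose a member $K$ that maximizes the continuous function
$$K\mapsto\int_B\operatorname{dist}(x,K)\,dx.$$
This function strictly increases on passing to a proper nonempty compact subset. So every loop set properly contained in $K$ is a critical element.

For $y\in K$, the set $\omega(y)\subset K$ is a loop set. If it were all of $K$, the solution through $y$ would be recurrent, and Lemma 6 would make $K$ a critical element. Hence $\omega(y)$ is a critical element for every $y\in K$.

Among the critical elements in $K$, choose $\gamma$ with $i+d$ smallest. Step 2 gives a point $y\in K\cap W^u(\gamma)\setminus\gamma$. Its orbit is a connection from $\gamma$ to the critical element $\omega(y)\subset K$. This connection is not exceptional, since $f\in\mathcal G$. By (A) it strictly decreases $i+d$, which contradicts the choice of $\gamma$.

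**Conclusion.** By Steps 1 and 3, every point of the compact space $\mathcal K$ is isolated, so $\mathcal K$ is finite. Thus there are finitely many critical elements, and they contain every nonwandering point. Conversely, their points are nonwandering. They are hyperbolic because $f\in\mathcal G$, and their invariant manifolds are transverse by (A). So $f$ is Morse–Smale. $\square$

## References

Bibliographic details are given from memory. Only the textbooks [H] and [PM] are used in the proofs.

- **[CZ]** X. Cheng and D. Zhou, *Structural stability for the bidirectional cyclic negative feedback systems*, arXiv preprint, October 2025.
- **[FO]** G. Fusco and W. M. Oliva, *Transversality between invariant manifolds of periodic orbits for a class of monotone dynamical systems*, J. Dynam. Differential Equations 2 (1990).
- **[GK]** F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.
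- **[H]** P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.
- **[JR]** R. Joly and G. Raugel, *Generic Morse–Smale property for the parabolic equation on the circle*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010).
- **[MS]** J. Mallet-Paret and H. L. Smith, *The Poincaré–Bendixson theorem for monotone cyclic feedback systems*, J. Dynam. Differential Equations 2 (1990).
- **[PM]** J. Palis and W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.
- **[S]** B. Schwarz, *Totally positive differential systems*, Pacific J. Math. 32 (1970).
- **[WM]** E. Weiss and M. Margaliot, *A generalization of linear positive systems with applications to nonlinear systems: invariant sets and the Poincaré–Bendixson property*, Automatica 123 (2021).
- **[WZ]** Y. Wang and D. Zhou, *Transversality for cyclic negative feedback systems*, J. Dynam. Differential Equations 29 (2017).
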